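\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singularities of arbitrary corank]{$L^p$ regularity for averaging operators with singularities of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that averages over a generic family of $k$-dimensional submanifolds of $\rr^n$, with $2k>n+1+2\sqrt n$, map $L^p$ to $L^p_{k/p}$ for large $p$. The gain is optimal, and there is no restriction on the singularities of the canonical relation. If $k\ge(\frac12+\varepsilon)n$, the estimate holds for $p>2+O_\varepsilon(n^{-1/2})$, and the order $n^{-1/2}$ is sharp. These results follow from a one-sided curvature condition. It also gives endpoint local smoothing in higher codimension, global estimates on Lie groups, and the Seeger--Sogge--Stein bound for generic degenerate Fourier integral operators in high dimensions.
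\end{abstract}
\maketitle

\section{Introduction}

Let $n=k+m$ with $k,m\ge1$, and let $d>m$. Consider a family of $k$-dimensional submanifolds of $\rr^n$ which depends on a parameter $x\in\rr^d$. Locally its members are graphs $M_x=\{(t,S(x,t))\}$, where $S$ is a smooth map from an open subset of $\rr^d\times\rr^k$ to $\rr^m$. For a smooth compactly supported $\chi$ set
\begin{equation}\label{A}
Af(x)=\int f(t,S(x,t))\,\chi(x,t)\,dt .
\end{equation}
We always assume that $\rank S_x=m$ on $\supp\chi$.

The operator $A$ cannot gain more than $(d-m)/p$ derivatives on $L^p$. When $d=n$ this number is $k/p$, and it is attained for $2\le p<\infty$ if the canonical relation is locally a graph. In higher codimension that hypothesis rarely holds. It fails over every point $(x,t)$ when $m\ge2$ and $k$ is odd, and singularities of corank comparable to $\sqrt k$ can persist under perturbation. We show that, when $k$ is somewhat larger than $m$, these singularities generically have no effect on the regularity for large $p$.

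Write $\theta=(t,\tau)$ with $\tau\in\rr^m\setminus0$, and put
\[
\Phi(x,\theta)=\tau\cdot S(x,t),\qquad
U(x,\theta)=\{u\in\rr^d:\ \partial_\theta\langle\Phi_x(x,\theta),u\rangle=0\}.
\]
Our hypotheses are that, for $(x,t)\in\supp\chi$ and $\tau\ne0$,
\begin{align}
\dim U(x,\theta)&\le c,\label{corank}\\
\rank\partial_\theta^2\langle\Phi_x(x,\theta),u\rangle&\ge\rho
\qquad\text{for all }u\in U(x,\theta)\setminus0.\label{curv}
\end{align}
The first only gives a name to the largest corank. The second is a curvature condition on the left projection. No further assumption is made on the right projection.

\begin{thm}\label{main}
Assume \eqref{corank} and \eqref{curv} with $\rho>2m$. Then for every $\alpha\in\rr$,
\[
A:L^p_{\alpha,comp}(\rr^n)\to L^p_{\alpha+(d-m)/p}(\rr^d),\qquad 2+\frac{4c}{\rho-2m}<p<\infty .
\]
\end{thm}

Fix a compact set containing $\supp\chi$. We call a property \emph{generic} if it holds on a $C^\infty$ open and dense subset of the maps $S$ with $\rank S_x=m$ on that set.

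\begin{thm}\label{generic}
Let $d\ge n$ and $k>m+1+2\sqrt d$. For generic $S$ the estimate of Theorem \ref{main} holds when
\[
2+\frac{4(d-n+\sqrt{d+n})}{k-m-1-2\sqrt d}<p<\infty .
\]
\end{thm}

For $d>n$ this is an endpoint local smoothing estimate: each additional parameter contributes a full $1/p$ derivatives.

There is a global version on any Lie group $G$ of dimension $n$, with left Haar measure. Let $\Gamma\subset G$ be a compact $k$-dimensional submanifold, possibly with boundary. Let $\mu$ be a smooth measure supported in the interior of $\Gamma$, and set $A_\mu f(x)=\int f(xy)\,d\mu(y)$. Given a nonzero cutoff $\psi$ in a coordinate chart, define the left-invariant Sobolev norm
\[
\|f\|_{L^p_s(G)}=\Big(\int_G\|\psi\, f(g\,\cdot)\|_{L^p_s(\rr^n)}^p\,dg\Big)^{1/p}.
\]

\begin{thm}\label{group}
Let $k>m+1+\sqrt{2n}$. For an open and dense set of embeddings of $\Gamma$ in $G$, the operator $A_\mu$ maps $L^p(G)\to L^p_{k/p}(G)$ and $L^{p'}(G)\to L^{p'}_{k/p}(G)$ when
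\[
2+\frac{4\sqrt{2n}}{k-m-1-\sqrt{2n}}<p<\infty .
\]
\end{thm}

The method also applies to Fourier integral operators
\[
Ff(x)=\int_{\rr^n}e^{i\Phi(x,\eta)}a(x,\eta)\widehat f(\eta)\,d\eta,\qquad x\in\rr^d,\quad d,n\ge2 .
\]
Here $a$ is a symbol of order $0$ with compact support in $x$. The real phase $\Phi$ is smooth for $\eta\ne0$, homogeneous of degree one in $\eta$, and satisfies $\Phi_x\ne0$. The matrix $\Phi_{x\eta}$ may drop rank.

\begin{thm}\label{fio}
Assume \eqref{corank} and \eqref{curv}, with $\theta=\eta$, on the conic support of $a$, and let $\rho>2$. Then for every $\alpha\in\rr$,
\[
F:L^p_{\alpha,comp}(\rr^n)\to L^p_{\alpha+\frac{d-1}p-\frac{n-1}2}(\rr^d),\qquad 2+\frac{4c}{\rho-2}<p<\infty .
\]
\end{thm}

When $d=n$ the loss is $(n-1)(\frac12-\frac1p)$, the same as for a canonical graph \cite{SSS}. On a cone $\eta=\tau(t,1)$ the phase has the form $\tau S(x,t)$. Thus Proposition \ref{genS} below, with $m=1$, shows that Theorem \ref{fio} applies to generic phases if $d\ge n>3+2\sqrt d$.

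\subsection{Background}

For singular canonical relations in codimension at least two, the sharp $L^p$ results known to us concern singularities of corank one. Pramanik and Seeger used decoupling to obtain a gain of $1/p$ for nondegenerate curves in $\rr^3$ \cite{PS07}, and later for a class of variable curves with two-sided folds \cite{PS21}. They conjectured that a fold on the left is enough. Bentsen confirmed this for curves in the Heisenberg group $\mathbb H^1$ whose right projection is a blowdown \cite{B20}, and then for a wider fold--blowdown class \cite{B21}. Translation-invariant curves in higher dimensions are treated in \cite{BGHS,KLO}, and spheres of codimension two in Heisenberg groups in \cite{ACPS}. Our starting point is the question raised by \cite{B20,PS21}: when does a condition on the left projection alone give the optimal gain?

For Fourier integral operators, Smith and Sogge \cite{SS} proved the bound of \cite{SSS} for two-sided folds and $p>3$. Comech and Cuccagna \cite{CC} allowed one of the folds to be replaced by a singularity of finite type. The $L^2$ theory is surveyed in \cite{GS02}. For corank $c$ and $d=n$, H\"ormander's $L^2$ estimate \cite{H} and interpolation give $A$ a gain of only $(k-c)/p$.

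Our proof adapts the density decomposition of Heo, Nazarov and Seeger \cite{HNS}. The closest earlier result is its variable coefficient version by Lee and Seeger \cite{LS}, which contains the case $d=n+1$, $c=1$ of Theorem \ref{fio}. In that case the canonical relation has no singularities, and \eqref{curv} is a form of cinematic curvature \cite{MSS}. A related cone condition for folds appears in \cite{GS94}. What is new here is that the argument tolerates arbitrary jumps in $\dim U$, that it works in codimension $m$ once $\rho>2m$, and that this condition is generic. We never decompose with respect to the singular variety, so we need no normal forms for it.

\subsection{A Model Case}

Let $G=\rr^D\times\rr^r$ carry the product
\[
(x,z)(x',z')=(x+x',z+z'+B(x,x')),
\]
with $B$ bilinear and skew. Write $\tau\cdot B(v,v')=\langle J_\tau v,v'\rangle$. The group is a \emph{M\'etivier group} if $J_\tau$ is invertible for all $\tau\ne0$. Groups of Heisenberg type are examples. Let $\mu$ be surface measure on $S^{D-1}\times\{0\}$, as in \cite{MS}.

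\begin{cor}\label{met}
On a M\'etivier group with $D\ge r+4$, the operator $A_\mu$ maps $L^p(G)\to L^p_{(D-1)/p}(G)$ and $L^{p'}(G)\to L^{p'}_{(D-1)/p}(G)$ for $2+\frac4{D-r-3}<p<\infty$.
\end{cor}

For $r=1$, decoupling gives this order of smoothing in a larger range of $p$ \cite{ACPS}. We have not found the case $r\ge2$ in the literature.

The Sobolev exponent in Theorem \ref{main} is optimal, and the range of $p$ has to depend on the corank.

\begin{prop}\label{sharp}
Suppose that $\chi(x_0,t_0)\ne0$ and $\dim U(x_0,t_0,\tau_0)=c$. If $A:L^p_{comp}\to L^p_s$, then $s\le(d-m)/p$. If equality holds, then $p\ge2+(d-n+c)/k$. For $d=n$, there is a nonempty open set of maps $S$ having such a point with $c=\lfloor\sqrt k\rfloor-1$.
\end{prop}

Let $d=n$ be large and $k\ge(\frac12+\varepsilon)n$. For generic $S$, Theorem \ref{main} and Propositions \ref{sharp} and \ref{genS} then show that a singularity of corank $c$ has, locally, a critical exponent between $2+c/k$ and $2+C_\varepsilon c/k$.

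Two problems remain open here. We do not determine the critical exponent exactly. Also, $\rho\le n-1$ whenever $U\ne0$, so the method needs $k\ge m+2$. In particular it does not reach the curves studied in \cite{B20}.

Section \ref{sec2} interprets the hypotheses geometrically and checks the model case. Section \ref{sec3} proves Proposition \ref{sharp}. Section \ref{sec4} states the main estimate at a single frequency, which is proved in Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7} sums over frequencies and completes the theorems. Genericity is proved in the appendix.

\subsection{Notation}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the frequency and of the functions and sets under consideration. The side length of a cube $Q$ is $\ell(Q)$. Throughout, $\kappa=d-m$ and $q=p'$.

\section{The Conormal Bundle}\label{sec2}

Moving $x$ in the direction $u$ gives $M_x$ a normal velocity $\nu_u$, which is a section of its normal bundle. In our coordinates $\nu_u(t)=S_x(x,t)u$. The variables $\theta=(t,\tau)$ parametrize $N^*M_x\setminus0$, and
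\[
\Psi_u(\theta):=\langle\Phi_x(x,\theta),u\rangle=\tau\cdot\nu_u(t)
\]
is the pairing of a conormal vector with $\nu_u$. The left projection is $\pi_L(x,\theta)=(x,\Phi_x(x,\theta))$, so $\dim U$ is the dimension of the cokernel of $d\pi_L$.

A vector $u$ lies in $U(x,\theta)$ exactly when $\theta$ is a critical point of $\Psi_u$, and \eqref{curv} concerns the Hessian at that critical point. Hence \eqref{corank} and \eqref{curv} do not depend on coordinates. They are stable under $C^3$-small perturbations on compact sets, because we may normalize $|u|=|\tau|=1$ and rank is lower semicontinuous.

Put $L=\partial_t\nu_u$ and $H=\tau\cdot\partial_t^2\nu_u$. Then $u\in U$ means that $\nu_u=0$ and that $L$ maps $\rr^k$ into $\tau^\perp$. We say that the critical point has \emph{type} $(i,i')$ if $\rank L=m-1-i$ and the restriction of the form $H$ to $\ker L$ has nullity $i'$.

\begin{lem}\label{type}
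At a critical point of type $(i,i')$ we have $\rank\partial^2_\theta\Psi_u=n-1-i-i'$.
\end{lem}

\begin{proof}
A vector $(h,\varsigma)\in\rr^k\times\rr^m$ is in the kernel if and only if $Lh=0$ and $Hh+L^T\varsigma=0$. The second equation can be solved for $\varsigma$ if and only if $Hh\perp\ker L$. Thus $h$ ranges over a space of dimension $i'$. For each such $h$, the vector $\varsigma$ is determined modulo $\ker L^T$, which has dimension $i+1$.
\end{proof}

On a group we have $M_x=x\Gamma$, and by left invariance it suffices to check the hypotheses at $x=e$. There $\nu_u$ is the class modulo $T\Gamma$ of the right-invariant field
\[
X_u(y)=\tfrac{d}{ds}\exp(su)\,y\big|_{s=0}.
\]
These fields span every tangent space, so $\rank S_x=m$.

\begin{lem}\label{metlem}
For the sphere in a M\'etivier group, \eqref{corank} and \eqref{curv} hold with $c=1$ and $\rho=D+r-1$.
\end{lem}

\begin{proof}
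Here $k=D-1$ and $m=r+1$. For $u=(v,w)$ and $\omega\in S^{D-1}$,
\[
\nu_u(\omega)=\big(\langle v,\omega\rangle,\ w+B(v,\omega)\big),\qquad
\Psi_u=\langle\tau_0v+J_\tau v,\omega\rangle+\tau\cdot w,
\]
where $(\tau_0,\tau)\ne0$ is the fiber variable. At a critical point,
\[
\langle v,\omega\rangle=0,\qquad w=-B(v,\omega),\qquad \tau_0v+J_\tau v=\beta\omega
\]
for some $\beta\in\rr$. If $u\ne0$ then $v\ne0$. Pairing the last equation with $v$ gives $\tau_0=0$. Hence $\tau\ne0$, $\beta\ne0$ and $v=\beta J_\tau^{-1}\omega$, so $\dim U\le1$.

The form $H$ is $-\beta$ times the metric of the sphere, so $i'=0$. The map $h\mapsto(\langle v,h\rangle,B(v,h))$ from $\rr^D$ to $\rr^{r+1}$ is onto, since $\tau_0'v+J_{\tau'}v\ne0$ for all $(\tau_0',\tau')\ne0$. Its restriction to $\omega^\perp$ is $L$, which therefore has rank at least $r$. Thus $i=0$, and Lemma \ref{type} applies.
\end{proof}

\section{Sharpness}\label{sec3}

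We prove Proposition \ref{sharp}. We may assume that $s>0$ and $(x_0,t_0)=(0,0)$. Put $U_0=U(0,0,\tau_0)$ and $\xi_0=S_x(0,0)^T\tau_0\ne0$. Let $h\in C_c^\infty(\rr^m)$ equal $1$ on the unit ball. Fix a small $\varepsilon>0$. For $\beta\ll\varepsilon$ and large $\lambda$ set
\[
f(t,z)=\1_{\{|t|\le\beta\}}\,e^{i\lambda\tau_0\cdot(z-S(0,t))}\,h\big(\beta\lambda(z-S(0,t))\big).
\]
Then $\|f\|_p\lesssim\beta^{k/p}(\beta\lambda)^{-m/p}$. As $\lambda\to\infty$, the function $Af(w/\lambda)$ converges locally uniformly to
\[
I(w)=\int_{|t|\le\beta}e^{i\tau_0\cdot S_x(0,t)w}\,h(\beta S_x(0,t)w)\,\chi(0,t)\,dt .
\]
Consider the box
\[
\mathcal B=\{w'+w'':\ w'\perp U_0,\ w''\in U_0,\ |w'|\le\varepsilon\beta^{-1},\ |w''|\le\varepsilon\beta^{-2}\},
\]
whose volume is comparable to $\beta^{-d-c}$. We have $S_x(0,0)w''=0$ and $\tau_0\cdot S_{xt}(0,0)w''=0$. So for $w\in\mathcal B$ and $|t|\le\beta$, Taylor's formula gives
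\[
\beta S_x(0,t)w=O(\varepsilon),\qquad \tau_0\cdot S_x(0,t)w=\langle\xi_0,w\rangle+O(\varepsilon).
\]
Consequently $I(w)=C\beta^ke^{i\langle\xi_0,w\rangle}(1+O(\varepsilon))$ on $\mathcal B$, with $C\ne0$.

Fix an integer $N>s$ and let $v=\pi\xi_0/|\xi_0|^2$. The $N$th difference of $I$ satisfies $|\Delta_v^NI|\gtrsim\beta^k$ on $\frac12\mathcal B$. Since $\|\Delta^N_{v/\lambda}Af\|_p\lesssim\lambda^{-s}\|Af\|_{L^p_s}$, we obtain for $\lambda\ge\lambda(\beta)$
\[
\lambda^s\beta^k(\lambda^{-d}\beta^{-d-c})^{1/p}\lesssim\beta^{k/p}(\beta\lambda)^{-m/p}.
\]
Letting $\lambda\to\infty$ gives $s\le(d-m)/p$. In the case of equality, letting $\beta\to0$ gives $kp\ge d+c+k-m$, which is the asserted bound.

For the last claim let $c=\lfloor\sqrt k\rfloor-1$, so that $c^2\le k-c$. Split $t=(t',t'')\in\rr^c\times\rr^{k-c}$ and $x=(x',x'',x''')\in\rr^c\times\rr^{k-c}\times\rr^m$. Choose a linear map $M$ from $\rr^{k-c}$ onto the $c\times c$ matrices, and set
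\[
S(x,t)=x'''+\big(\langle x'',t''\rangle+\langle M(t'')t',x'\rangle\big)e_1 .
\]
At $(x,t,\tau)=(0,0,e_1)$ the matrix $\Phi_{x\theta}$ has corank $c$. The block pairing its kernel with its cokernel is $M(t'')$. So $\Phi_{x\theta}$ meets the matrices of corank $c$ transversally, and such a point persists under small perturbations of $S$. \qed

\section{Initial Decomposition}\label{sec4}

We treat Theorems \ref{main} and \ref{fio} together, taking $m=1$ in the latter. Let $\lambda$ range over $1,2,4,\dots$. Let $b$ be smooth and supported in an annulus, with $\sum_\lambda b(\cdot/\lambda)=1$ outside a bounded set. Define $A_\lambda$ to be the operator with kernel
\begin{align}
K_\lambda(x,(t,z))&=(\lambda/2\pi)^m\chi(x,t)\int e^{i\lambda\tau\cdot(S(x,t)-z)}b(\tau)\,d\tau,\label{K1}\\
\text{or}\qquad K_\lambda(x,y)&=\lambda^{-(n-1)/2}\int e^{i(\Phi(x,\eta)-y\cdot\eta)}a(x,\eta)b(\eta/\lambda)\,d\eta,\label{K2}
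\end{align}
respectively. Up to operators with smooth kernels, $A=\sum_\lambda A_\lambda$ and $F=\sum_\lambda\lambda^{(n-1)/2}A_\lambda$.

Let $\sigma(x,\theta)$ denote $\chi(x,t)b(\tau)$ in the first case and $a(x,\lambda\theta)b(\theta)$ in the second. Its derivatives are bounded uniformly in $\lambda$. We split $b$, and $\chi$ or $a$, by finite partitions of unity independent of $\lambda$. We may thus assume that $\sigma$ is supported in a product of small balls about a point $(x_0,\theta_0)$ at which \eqref{corank} and \eqref{curv} hold. After a translation, the ball in $x$ lies in $[0,1)^d$. Put
\[
p_0=2+\frac{4c}{\rho-2m}.
\]

\begin{prop}\label{dyadic}
For $p_0<p<\infty$ we have $\|A_\lambda\|_{L^p\to L^p}\lesssim\lambda^{-\kappa/p}$.
\end{prop}

The proof combines two $L^2$ estimates with the following localization property.

\begin{lem}\label{support}
We have $\sup_x\int|K_\lambda(x,y)|\,dy\lesssim1$. For every cube $Q$ with $\lambda^{-1}\le\ell(Q)\le1$ there is a set $Q^*\subset\rr^n$ such that, for all $N$,
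\[
|Q^*|\lesssim\ell(Q)^m,\qquad \sup_{x\in Q}\int_{\rr^n\setminus Q^*}|K_\lambda(x,y)|\,dy\lesssim_N(\lambda\ell(Q))^{-N}.
\]
\end{lem}

\begin{proof}
Let $\ell=\ell(Q)$. We may assume that $Q$ contains a point $x_Q$ of the $x$-support of $\sigma$. The kernel \eqref{K1} is $O(\lambda^m(1+\lambda|z-S(x,t)|)^{-N})$. So in that case we take for $Q^*$ the set of $(t,z)$ with $t$ in the supporting ball and $|z-S(x_Q,t)|\le C\ell$.

For \eqref{K2} we use the construction of \cite{SSS}; see also \cite[Ch.~IX, \S4]{St}. It requires only the homogeneity of $\Phi$. Splitting into sectors of aperture $\lambda^{-1/2}$ about unit vectors $\eta'$, one writes $K_\lambda$ as a sum of $O(\lambda^{(n-1)/2})$ terms, each bounded by
\[
C_N\lambda\big(1+\lambda|\eta'\cdot w'|+\lambda^{1/2}|w'|\big)^{-N},\qquad w'=y-\Phi_\eta(x,\eta').
\]
Each term has integral $O(\lambda^{-(n-1)/2})$ in $y$, which gives the first claim.

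Let $\omega$ range over a maximal $\ell^{1/2}$-separated set of unit vectors, and let
\[
Q^*=\bigcup_\omega\big\{y:\ |y-\Phi_\eta(x_Q,\omega)|\le C\ell^{1/2},\ |\omega\cdot(y-\Phi_\eta(x_Q,\omega))|\le C\ell\big\}.
\]
Then $|Q^*|\lesssim\ell$. Suppose that $x\in Q$, $|w'|\le\ell^{1/2}$ and $|\eta'\cdot w'|\le\ell$. Choose $\omega$ with $|\omega-\eta'|\le\ell^{1/2}$. Then $\omega\cdot w'=O(\ell)$. Euler's relation $\Phi_{\eta\eta}(x,\omega)\omega=0$ gives
\[
\omega\cdot(\Phi_\eta(x,\eta')-\Phi_\eta(x_Q,\omega))=O(\ell).
\]
Hence $y\in Q^*$ if $C$ is large. Outside $Q^*$ we therefore have $\lambda|\eta'\cdot w'|+\lambda^{1/2}|w'|\ge(\lambda\ell)^{1/2}$ for every $\eta'$, and the second claim follows.
\end{proof}

\section{$L^2$ Estimates}\label{sec5}

By Plancherel's theorem, in $z$ or in $y$, the kernel of $A_\lambda A_\lambda^*$ is
\[
\mathcal K(x,x')=C\lambda^m\int e^{i\lambda(\Phi(x,\theta)-\Phi(x',\theta))}\sigma(x,\theta)\overline{\sigma(x',\theta)}\,d\theta .
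\]
Let $U_0=U(x_0,\theta_0)$.

\begin{lem}\label{decay}
If the support of $\sigma$ is small enough, then
\begin{align}
|\mathcal K(x,x')|&\lesssim\lambda^m(1+\lambda|x-x'|)^{-\rho/2},\label{dec1}\\
|\mathcal K(x,x')|&\lesssim_N\lambda^m(1+\lambda|x-x'|)^{-N}\qquad\text{if }x-x'\perp U_0.\label{dec2}
\end{align}
\end{lem}

\begin{proof}
Write $x-x'=su$ with $s>0$ and $|u|=1$. The phase is $\lambda s\,\phi(\theta)$, where
\[
\phi(\theta)=\int_0^1\langle\Phi_x(x'+\varsigma su,\theta),u\rangle\,d\varsigma .
\]
All derivatives of $\phi$ are uniformly bounded. If the support has diameter $\varepsilon$, then $\phi'$ and $\phi''$ are within $O(\varepsilon)$ of the gradient and Hessian of $\Psi_u$ at $(x_0,\theta_0)$.

Fix a unit vector $u_0$, and let $u$ be near $u_0$ and $\varepsilon$ be small. If $u_0\notin U_0$, then $|\phi'|\gtrsim1$, and integration by parts gives the bound $\lambda^m(1+\lambda s)^{-N}$.

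If $u_0\in U_0$, then by \eqref{curv} the Hessian of $\Psi_{u_0}$ is nondegenerate on some $\rho$-dimensional subspace. On each translate of that subspace, the Hessian of $\phi$ is uniformly close to a fixed invertible matrix. We apply stationary phase on the translates and integrate in the remaining variables. This gives the bound $\lambda^m(1+\lambda s)^{-\rho/2}$.

Compactness of the unit spheres of $\rr^d$ and of $U_0^\perp$ provides a uniform $\varepsilon$ and proves both estimates.
\end{proof}

The next lemma is a localized form of H\"ormander's estimate. It is the only place where the corank enters.

\begin{lem}\label{local}
If $g$ is supported in a cube of side $R/\lambda$ with $R\ge1$, then
\[
\|A_\lambda^*g\|_2^2\lesssim\lambda^{-\kappa}R^c\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $c_0=\dim U_0\le c$. For $w\in U_0$ let $T_w$ map functions on $U_0^\perp$ to functions on $\rr^n$, with kernel $\overline{K_\lambda(x+w,y)}$. The kernel of $T_w^*T_w$ is $\mathcal K(x+w,x'+w)$. By \eqref{dec2} and Schur's test, $\|T_w\|^2\lesssim\lambda^{m-(d-c_0)}$.

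Now $A_\lambda^*g=\int_{U_0}T_w[g(\cdot+w)]\,dw$, and only a set of $w$ of measure $O((R/\lambda)^{c_0})$ contributes. The inequalities of Minkowski and Cauchy--Schwarz give
\[
\|A_\lambda^*g\|_2^2\lesssim\lambda^{m-d+c_0}(R/\lambda)^{c_0}\|g\|_2^2\le\lambda^{-\kappa}R^c\|g\|_2^2 .\qedhere
\]
\end{proof}

\section{The Density Decomposition}\label{sec6}

We prove Proposition \ref{dyadic} in dual form. Following \cite{HNS}, we sort the points of a set by density. Where the set is sparse, Section \ref{sec5} gives a good $L^2$ bound. Where it is dense, Lemma \ref{support} confines the output to a small set. We measure density against $m$-dimensional growth, to match the size of $Q^*$.

Let $E\subset[0,1)^d$ be measurable and let $|g|\le\1_E$. For dyadic cubes with $\lambda^{-1}\le\ell(Q)\le1$ put
\[
\mathcal D(Q)=\lambda^\kappa\,\ell(Q)^{-m}\,|E\cap Q|,\qquad \mathcal D^*(x)=\max_{Q\ni x}\mathcal D(Q).
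\]
Let $E_0=\{x\in E:\mathcal D^*(x)\le1\}$. For $j\ge1$ let
\[
E_j=\{x\in E:2^{j-1}<\mathcal D^*(x)\le2^j\}.
\]
Write $g_j=g\1_{E_j}$. Every such cube which meets $E_j$ has $\mathcal D(Q)\le2^j$. Therefore
\begin{equation}\label{growth}
|E_j\cap B(x,R/\lambda)|\lesssim2^j\lambda^{-d}R^m\qquad\text{for all }x\text{ and all }R\ge1 .
\end{equation}
Set
\[
\delta=\frac\rho2-m>0,\qquad \vartheta=\frac c{c+\delta}\in[0,1).
\]

\begin{lem}\label{L2}
For $j\ge0$ we have $\|A_\lambda^*g_j\|_2^2\lesssim2^{j\vartheta}\lambda^{-\kappa}|E|$.
\end{lem}

\begin{proof}
Tile $\rr^d$ by cubes of side $R/\lambda$, where $R\ge1$, and expand the square over pairs of cubes. By Lemma \ref{local} and Cauchy--Schwarz, the equal or adjacent pairs contribute $O(\lambda^{-\kappa}R^c|E|)$. By \eqref{dec1} and \eqref{growth}, the other pairs contribute at most
\begin{align*}
\iint_{\substack{x,x'\in E_j\\|x-x'|\ge R/\lambda}}|\mathcal K(x,x')|\,dx\,dx'
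&\lesssim|E|\sum_{l\ge0}\lambda^m(2^lR)^{-\rho/2}\,2^j\lambda^{-d}(2^lR)^m\\
&\lesssim\lambda^{-\kappa}2^jR^{-\delta}|E| .
\end{align*}
Choose $R=2^{j/(c+\delta)}$.
\end{proof}

\begin{lem}\label{L1}
For $j\ge0$ we have $\|A_\lambda^*g_j\|_1\lesssim2^{-j(1-\vartheta)/2}|E|$.
\end{lem}

\begin{proof}
For $j=0$ this follows from the first claim of Lemma \ref{support}. For $j\ge1$, the set $E_j$ is covered by the maximal cubes $Q$ with $\mathcal D(Q)>2^{j-1}$. These cubes are disjoint. Hence the union $V$ of the corresponding sets $Q^*$ satisfies
\[
|V|\lesssim\sum_Q\ell(Q)^m\le2^{1-j}\lambda^\kappa|E| .
\]
By Cauchy--Schwarz and Lemma \ref{L2},
\[
\|A_\lambda^*g_j\|_{L^1(V)}\lesssim2^{-j(1-\vartheta)/2}|E| .
\]
Each of the cubes has $(\lambda\ell(Q))^\kappa\ge\mathcal D(Q)>2^{j-1}$. So Lemma \ref{support} with $N=\kappa$ gives $\|A_\lambda^*g_j\|_{L^1(\rr^n\setminus V)}\lesssim2^{-j}|E|$.
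\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadic}]
By H\"older's inequality and the last two lemmas,
\[
\|A_\lambda^*g_j\|_q\le\|A_\lambda^*g_j\|_1^{1-2/p}\|A_\lambda^*g_j\|_2^{2/p}
\lesssim2^{j(\frac1p-\frac{1-\vartheta}2)}\lambda^{-\kappa/p}|E|^{1/q}.
\]
The sum over $j$ converges when $p>2/(1-\vartheta)=2+2c/\delta=p_0$. Thus $A_\lambda^*$ is of restricted type $(q,q)$ with constant $O(\lambda^{-\kappa/p})$ throughout the open range $p_0<p<\infty$. The exponent of $\lambda$ is affine in $1/q$. Real interpolation therefore gives the strong type bound in the same range, and duality finishes the proof.
\end{proof}

\section{Bounds in Sobolev Spaces}\label{sec7}

Proposition \ref{dyadic} gives the theorems with an arbitrarily small loss of derivatives. The next lemma removes that loss. It is a variant of the summation arguments in \cite{HNS,PRS}.

\begin{lem}\label{sum}
Let $P_\lambda$ be convolution operators on $\rr^d$ whose kernels are $O(\lambda^d(1+\lambda|x|)^{-d-1})$. For $p_0<p<\infty$,
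\[
\Big\|\sum_\lambda\lambda^{\kappa/p}P_\lambda A_\lambda f_\lambda\Big\|_p\lesssim\Big(\sum_\lambda\|f_\lambda\|_p^p\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
Fix $p_1\in(p_0,p)$ and $l\ge0$. Let $W$ range over the dyadic cubes of side $2^l/\lambda\le1$, and let $|h_W|\le\1_W$. On $W^*$ we use H\"older's inequality and Proposition \ref{dyadic}. Off $W^*$ we use Lemma \ref{support}. This gives
\[
\|A_\lambda^*h_W\|_1\lesssim\ell(W)^{m/p_1}\lambda^{-\kappa/p_1}|W|^{1/p_1'}+2^{-l\kappa}|W|\lesssim2^{-l\kappa/p_1}|W| .
\]
Consider the map $(a_W)\mapsto\sum_Wa_WA_\lambda^*h_W$, and interpolate this $\ell^1$ bound with the $\ell^{p_1'}$ bound from Proposition \ref{dyadic}. With $\varepsilon=\kappa(1/p_1-1/p)>0$ we obtain, for every $h$,
\begin{equation}\label{gain}
\lambda^{\kappa/p}\|A_\lambda^*h\|_q\lesssim2^{-l\varepsilon}\Big(\sum_{\ell(W)=2^l/\lambda}|W|\,\|h\|_{L^\infty(W)}^q\Big)^{1/q}.
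\end{equation}

Now take a nonzero $g\in L^q(\rr^d)$, and let $Mg$ be its Hardy--Littlewood maximal function. For $i\in\mathbb Z$ let $\mathcal W_i$ consist of the maximal dyadic cubes of side at most $1$ contained in $\{Mg>2^i\}$.

For a dyadic cube $Q$ of side $1/\lambda$, define $i(Q)$ by $2^{i(Q)}<\inf_QMg\le2^{i(Q)+1}$. Then $|P_\lambda^*g|\lesssim2^{i(Q)}$ on $Q$, and $Q$ lies in a unique cube $W(Q)\in\mathcal W_{i(Q)}$. Let $g_{\lambda,l}$ be the restriction of $P_\lambda^*g$ to the union of those $Q$ with $\ell(W(Q))=2^l/\lambda$. Then $P_\lambda^*g=\sum_{l\ge0}g_{\lambda,l}$. For a dyadic cube $W$ of side $2^l/\lambda$,
\[
\|g_{\lambda,l}\|_{L^\infty(W)}^q\lesssim\sum_{i:\,W\in\mathcal W_i}2^{iq}.
\]
When $l$ is fixed, the cube $W$ determines $\lambda$. So \eqref{gain} yields
\[
\sum_\lambda\|\lambda^{\kappa/p}A_\lambda^*g_{\lambda,l}\|_q^q
\lesssim2^{-l\varepsilon q}\sum_i2^{iq}\,|\{Mg>2^i\}|\lesssim2^{-l\varepsilon q}\|g\|_q^q .
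\]
Summing in $l$ by the triangle inequality in $\ell^q(L^q)$ gives the dual of the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fio}]
Let $\Pi_\lambda$ be a smooth Fourier cutoff, on either $\rr^d$ or $\rr^n$, to frequencies comparable to $\lambda$. Choose it equal to $1$ for $\lambda/C\le|\xi|\le C\lambda$, with $C$ large. Since $|\Phi_x|$ is bounded above and below on $\supp\sigma$, we can integrate by parts in $x$, and for \eqref{K1} also in $t$. This shows that the Fourier transform of $K_\lambda$ in $(x,y)$ is $O((\lambda+|\xi|+|\eta|)^{-N})$ unless both $|\xi|$ and $|\eta|$ lie in $[\lambda/C,C\lambda]$. Hence, for all $N$,
\[
\|A_\lambda-\Pi_\lambda A_\lambda\Pi_\lambda\|_{L^2_{-N}\to L^2_N}\lesssim_N\lambda^{-N}.
\]
As $p>2$, these errors are summable from $L^p_{\alpha,comp}$ to any $L^p$-Sobolev space.

Put $s=\alpha+\kappa/p$. Apply Lemma \ref{sum} with $P_\lambda=\lambda^{-s}(1-\Delta)^{s/2}\Pi_\lambda$ and $f_\lambda=\lambda^\alpha\Pi_\lambda f$. Since $p\ge2$,
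\[
\Big\|\sum_\lambda\Pi_\lambda A_\lambda\Pi_\lambda f\Big\|_{L^p_s}\lesssim\Big(\sum_\lambda\lambda^{\alpha p}\|\Pi_\lambda f\|_p^p\Big)^{1/p}\lesssim\|f\|_{L^p_\alpha}.
\]
This proves Theorem \ref{main}. For $F$ the summands carry the extra factor $\lambda^{(n-1)/2}$, and the same argument applies with $s=\alpha+\kappa/p-(n-1)/2$.
\end{proof}

Theorem \ref{generic} follows from Theorem \ref{main} and Proposition \ref{genS}, since $n-1-2m=k-m-1$.

\subsection{Application to Sobolev Spaces Adapted to Group Translation}

Suppose that $\Gamma$ and $\Gamma^{-1}$ both satisfy \eqref{corank} and \eqref{curv} with $\rho>2m$, and let $p_0<p<\infty$. In local coordinates $\psi A_\mu$ is a finite sum of operators \eqref{A}. With $K=(\supp\psi)\Gamma$, Theorem \ref{main} gives
\begin{equation}\label{loc}
\|\psi A_\mu f\|_{L^p_{k/p}}\lesssim\|f\|_{L^p(K)}.
\end{equation}
The adjoint of $A_\mu$ is an average over $\Gamma^{-1}$. Applying Theorem \ref{main} to it with $\alpha=-k/p$, and dualizing, we also get $\|\psi A_\mu f\|_{L^{q}_{k/p}}\lesssim\|f\|_{L^{q}(K)}$.

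The operator $A_\mu$ commutes with left translations. So we may apply \eqref{loc} to $f(g\,\cdot)$ and integrate in $g$:
\[
\|A_\mu f\|_{L^p_{k/p}(G)}^p\lesssim\int_K\int_G|f(gy)|^p\,dg\,dy\lesssim\|f\|_p^p .
\]
The last step holds because the modular function and its reciprocal are bounded on $K$. The same computation applies with $q$ in place of $p$ as the Lebesgue exponent.

Theorem \ref{group} now follows from Proposition \ref{genG}, applied to both $\Gamma$ and $\Gamma^{-1}$. Corollary \ref{met} follows from Lemma \ref{metlem}, since the sphere is its own inverse and $\rho-2m=D-r-3$.

\appendix
\section{Genericity of the Curvature Condition}

Openness was noted in Section \ref{sec2}, so only density is at issue. We perturb by a polynomial map $P$ of degree at most three, and use the following consequence of Sard's theorem. Suppose that a condition on $P$ and $N$ auxiliary variables confines them to a submanifold of codimension greater than $N$. Then for almost every $P$ the condition holds for no value of the auxiliary variables.

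Among pairs $(H,L)$ with $H$ symmetric and $L:\rr^k\to\tau^\perp$, those of type $(i,i')$ form a submanifold of codimension
\[
e(i,i')=i(k-m+1+i)+\tfrac12i'(i'+1).
\]
The first term comes from the rank of $L$ and the second from the nullity of $H|_{\ker L}$. We claim that
\begin{equation}\label{count}
e(i,i')<N\ \text{ and }\ \sqrt{2N}\le k-m\quad\Longrightarrow\quad i+i'<\sqrt{2N}.
\end{equation}
Indeed, the hypotheses give $i'<\sqrt{2N}\le k-m$. Hence $e(i,i')\ge ii'+i^2+\frac12i'^2\ge\frac12(i+i')^2$.

\begin{prop}\label{genS}
Let $d\ge n$ and $k-m\ge2\sqrt d$. For generic $S$, conditions \eqref{corank} and \eqref{curv} hold with $c<d-n+\sqrt{d+n}$ and $\rho>n-1-2\sqrt d$.
\end{prop}

\begin{proof}
Replace $S$ by $S+P$. The variables $(x,t,u,\tau)$ with $|u|=|\tau|=1$ range over a manifold of dimension $2d+n-2$. When they are fixed, the map
\[
P\mapsto(\nu_u,L,H)=(S_xu,\ S_{xt}u,\ \tau\cdot S_{xtt}u)
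\]
is affine and onto. So having a critical point of type $(i,i')$ is a condition of codimension $n+e(i,i')$. For almost every $P$, only types with $e(i,i')\le2d-2$ occur. By \eqref{count} and Lemma \ref{type}, all the Hessians then have rank greater than $n-1-2\sqrt d$.

Next fix $(x,t,\tau)$, which range over a manifold of dimension $d+n-1$. The space $U$ is the kernel of the $n\times d$ matrix with blocks $S_x$ and $\tau\cdot S_{xt}$. This matrix is an affine surjective function of $P$. Matrices of nullity $c$ have codimension $c(c-d+n)$. So for almost every $P$ we have $c(c-d+n)\le d+n-1$, whence $c-d+n<\sqrt{d+n}$.
\end{proof}

\begin{prop}\label{genG}
Let $k-m\ge\sqrt{2n}$. For an open and dense set of embeddings of $\Gamma$ in $G$, the family $M_x=x\Gamma$ satisfies \eqref{corank} and \eqref{curv} with $c<\sqrt{2n}$ and $\rho>n-1-\sqrt{2n}$.
\end{prop}

\begin{proof}
Cover $\Gamma$ by finitely many compact pieces, each contained in a graph $z=h(t)$ in some chart. By openness we may perturb the pieces one after another, using cutoffs. It is thus enough to replace a single $h$ by $h+P$, with $P$ small.

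Write $X_u=(X_u',X_u'')$ in the chart. Then
\[
\nu_u(t)=X_u''(t,h(t))-h'(t)X_u'(t,h(t)).
\]
The vectors $u$ with $\nu_u(t)=0$ are parametrized linearly by $w=X_u'(t,h(t))\in\rr^k$, in a way that depends only on the $1$-jet of $h$ at $t$. For such $u$,
\[
L=-h''(t)(w,\cdot)+B_1w,\qquad H=-\tau\cdot h'''(t)(w,\cdot,\cdot)+B_2 ,
\]
where $B_1$ depends on $h$ only through its $1$-jet at $t$, and $B_2$ only through its $2$-jet. Contraction with $w\ne0$ is onto on symmetric tensors. Hence $P\mapsto(L,H)$ is a submersion.

The variables $(t,w,\tau)$ with $|w|=|\tau|=1$ range over a manifold of dimension $k+n-2$. Having a critical point of type $(i,i')$ is a condition of codimension $k+e(i,i')$. So $e(i,i')\le n-2$ for almost every $P$, and \eqref{count} and Lemma \ref{type} give the bound on $\rho$.

Finally, $U$ is identified with the kernel of a $k\times k$ matrix $\tau\cdot h''(t)-B_3$, where $B_3$ depends only on $\tau$ and the $1$-jet. Suppose that this kernel contains a $c$-dimensional subspace $W$. Then the block from $W$ to $W^\perp$ vanishes, and so does the symmetric part of the block from $W$ to $W$. These are $c(k-c)+\frac12c(c+1)$ independent conditions on the symmetric matrix $\tau\cdot h''(t)$. The variables $(t,\tau,W)$ range over a manifold of dimension $n-1+c(k-c)$. Therefore $\frac12c(c+1)\le n-1$ for almost every $P$.
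\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS} T. C. Anderson, L. Cladek, M. Pramanik and A. Seeger, \emph{Spherical means on the Heisenberg group: stability of a maximal function estimate}, J. Anal. Math. 145 (2021).

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{Sobolev improving for averages over curves in $\rr^4$}, Adv. Math. 393 (2021).

\bibitem{B20} G. Bentsen, \emph{$L^p$ regularity for a class of averaging operators on the Heisenberg group}, arXiv:2002.01917.

\bibitem{B21} G. Bentsen, \emph{$L^p$ regularity estimates for a class of integral operators with fold blowdown singularities}, arXiv:2101.08233.

\bibitem{CC} A. Comech and S. Cuccagna, \emph{On $L^p$ continuity of singular Fourier integral operators}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{GS94} A. Greenleaf and A. Seeger, \emph{Fourier integral operators with fold singularities}, J. Reine Angew. Math. 455 (1994).

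\bibitem{GS02} A. Greenleaf and A. Seeger, \emph{Oscillatory and Fourier integral operators with degenerate canonical relations}, Publ. Mat., extra volume (2002).

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011).

\bibitem{H} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math. 127 (1971).

\bibitem{KLO} H. Ko, S. Lee and S. Oh, \emph{Sharp smoothing properties of averages over curves}, Forum Math. Pi 11 (2023).

\bibitem{LS} S. Lee and A. Seeger, \emph{Lebesgue space estimates for a class of Fourier integral operators associated with wave propagation}, Math. Nachr. 286 (2013).

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993).

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Singular spherical maximal operators on a class of two step nilpotent Lie groups}, Israel J. Math. 141 (2004).

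\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. 202 (2011).

\bibitem{PS07} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007).

\bibitem{PS21} M. Pramanik and A. Seeger, \emph{$L^p$-Sobolev estimates for a class of integral operators with folding canonical relations}, J. Geom. Anal. 31 (2021).

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991).

\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{$L^p$ regularity for the wave equation with strictly convex obstacles}, Duke Math. J. 73 (1994).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

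\end{thebibliography}

\end{document}
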